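\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\XX}{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Zeros of Faber polynomials for domains\\ with a corner or a cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a continuum with connected complement and connected interior whose boundary has an outward corner or cusp. We determine how smooth the two sides must be for this one singularity to force the full sequence of zero counting measures of the Faber polynomials to converge to the equilibrium measure. The critical H\"older exponent is $(6-6\alpha+\alpha^2)/(2-\alpha^2)$ for a corner of interior angle $\alpha\pi$, and $2p+1$ for a cusp of order $p$. Above it, convergence holds with no assumption on the rest of the boundary. Below it, for a generic curve, every probability measure on $K$ whose balayage is the equilibrium measure is a subsequential limit. We also show that every Joukowski airfoil has arbitrarily small analytic perturbations, still with one outward cusp, for which the zeros have no limit distribution.
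\end{abstract}

\section{Faber polynomials and their limit measures}

Throughout, $K\subset\C$ is compact, connected and not a point, and $\Omega=\overline\C\setminus K$ is connected. We write $K^o$ for the interior of $K$, $c_K$ for its capacity and $\mu_K$ for its equilibrium measure. Let $\Psi(w)=c_Kw+O(1)$ map the exterior of the unit circle $\T$ conformally onto $\Omega$, and let $\Phi=\Psi^{-1}$. The \emph{Faber polynomial} $F_n$ is the polynomial part of $\Phi^n$ at infinity. If $[w^k]$ denotes a Laurent coefficient at infinity, then for $n\geq1$
\begin{equation}\label{gen}
F_n(z)=[w^{-n}]\,\frac{w\Psi'(w)}{\Psi(w)-z}=-n\,[w^{-n}]\log\frac{\Psi(w)-z}{w}.
\end{equation}
Koebe's theorem gives $\dist(\Psi(w),K)\geq\frac14(|w|-1)|\Psi'(w)|$, so integration over $|w|=1+1/n$ yields
\begin{equation}\label{norm}
\|F_n\|_K=O(n).
\end{equation}

Let $\mu_n$ put mass $1/n$ at each zero of $F_n$, and let $\LL(K)$ be the set of weak-* limit points of $\{\mu_n\}$. Let $\MM(K)$ be the set of probability measures on $K$ whose balayage onto $\partial K$ is $\mu_K$; equivalently, they have the same moments $\int z^k\,d\nu$, $k\geq 0$, as $\mu_K$. By \eqref{norm} the monic polynomials $c_K^nF_n$ are asymptotically extremal. As for any such sequence, \cite[Theorem III.4.7]{ST} gives
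\begin{equation}\label{incl}
\LL(K)\subset\MM(K).
\end{equation}
The problem is to decide which elements of $\MM(K)$ occur. The basic general result, which grew out of work of Ullman \cite{U}, is due to Kuijlaars and Saff.

\begin{theorem}[{\cite[Theorem 1.5]{KS}}]\label{KS}
Let $K^o$ be connected. Then $\mu_K\in\LL(K)$, unless $\partial K$ is a piecewise analytic curve whose singularities, if any, are all outward cusps.
\end{theorem}

This concerns only a subsequence. For the full sequence there are two kinds of results. Saff and Stylianopoulos \cite{SS} showed that, for connected $K^o$, a single \emph{inward} corner forces $\mu_n\to\mu_K$. Their condition is local, and it works because $\MM(K)=\{\mu_K\}$ in that case. When all corners point outward, $\MM(K)$ can be very large. Mi\~na-D\'\i az \cite{MD} nevertheless proved $\mu_n\to\mu_K$ for piecewise analytic Jordan curves without inward cusps, provided that some exterior angle differs from $\pi$ and $2\pi$, or that the expansion of $\Psi$ at some singularity contains a logarithm. His hypothesis is global. Norms of Faber polynomials have been studied under much weaker smoothness \cite{MRW}, but we know of no corresponding result on the limit distribution of their zeros. Finally, for two explicit families with outward cusps, hypocycloids \cite{HS} and Joukowski airfoils \cite{LW}, the sequence $\{\mu_n\}$ converges to a measure other than $\mu_K$. Levenberg and Wielonsky \cite{LW} point out that the general case of outward cusps is not understood.

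In this paper we find the smoothness at which a single \emph{outward} singularity begins to control the full sequence. Put
\begin{equation}\label{s0}
s_0=\begin{cases}\dfrac{6-6\alpha+\alpha^2}{2-\alpha^2}&\text{for a corner of interior angle }\alpha\pi,\ 0<\alpha<1,\\[3mm]
2p+1&\text{for a cusp whose sides separate like }x^p,\ p=2,3,\dots
\end{cases}
\end{equation}
Thus $s_0=13/7$ for a right angle, and $s_0=5$ for a cusp whose sides have different curvatures. If $K^o$ is connected and the two sides are $C^s$ with $s>s_0$, then $\mu_n\to\mu_K$, however wild the rest of $\partial K$ may be (Theorem \ref{smooth}). If $s<s_0$, then for a generic $C^s$ curve with such a singularity, \eqref{incl} is an equality between infinite-dimensional sets (Theorem \ref{rough}). In particular, the subsequence in Theorem \ref{KS} cannot be dispensed with. We do not settle the case $s=s_0$. In Section \ref{air} we show that the convergence found in \cite{LW} does not extend to general cusped curves, even when $\Psi$ is analytic across $\T$.

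The exponent comes from a comparison at one scale. If a fixed proportion of the zeros stays well inside $K$, then $F_n$ must be negligible in $K^o$ once the distance from the singularity exceeds roughly $n^{-\alpha}$. The singularity itself contributes to $F_n$ a pole-like term with residue of size $n^{-p(2-\alpha)}$, where $p=1$ for a corner and $\alpha=0$ for a cusp. This term has to be cancelled by oscillations of the sides at distance about $n^{-\alpha}$. They can be large enough if $s<s_0$, and cannot if $s>s_0$.

\section{Corners and cusps: our set-up}

For non-integer $s$, $C^s$ is the usual H\"older class. The letters $C,c$ denote positive constants independent of $n$ and of the scale $t$ used below.

\begin{definition}\label{vertex}
A point of $\partial K$ is a \emph{vertex of type $(\alpha,p)$ with $C^s$ sides} if the following hold. Near this point, $K$ is the closed region between two regular $C^s$ arcs which start there, are otherwise disjoint, and enclose an interior angle $\alpha\pi$, $0\leq\alpha<1$. Moreover $p<s$ is the least integer for which the $p$-th derivatives of their arclength parametrizations differ at the vertex.
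\end{definition}

A vertex is either a \emph{corner} ($\alpha>0$, $p=1$) or a \emph{cusp} ($\alpha=0$, $p\geq2$). We set
\begin{equation}\label{E}
\lambda=2-\alpha,\qquad\kappa=p\lambda,\qquad E(s,\beta)=\kappa-\beta-(s-1)\Bigl(1+\beta-\frac\beta\lambda\Bigr).
\end{equation}
Since $1+\alpha-\alpha/\lambda=(2-\alpha^2)/(2-\alpha)$, the number $E(s,\alpha)$ has the sign of $s_0-s$.

From now on $K^o$ is connected, and $G$ is its Green function. If $\hat\sigma$ denotes balayage onto $\partial K$, then $\MM(K)$ consists of the measures
\begin{equation}\label{nusigma}
\nu_\sigma=\sigma+\mu_K-\hat\sigma,\qquad\sigma\geq0\text{ carried by }K^o,\quad\hat\sigma\leq\mu_K.
\end{equation}
We count zeros in the standard way (cf.\ \cite{BSS}): if a polynomial $P$ has the zeros $z_j$ in $K^o$, then by the maximum principle
\begin{equation}\label{green}
\sum_jG(z,z_j)\leq\log\frac{\|P\|_K}{|P(z)|},\qquad z\in K^o.
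\end{equation}

After a rigid motion the vertex is $0=\Psi(1)$. Put $\psi(\zeta)=\Psi(e^{-i\zeta})$ for $\Im\zeta\geq0$, with radial limits where needed. Powers and logarithms are taken with $0\leq\arg\zeta\leq\pi$. By Warschawski's theorem on Dini-smooth corners \cite[Theorem 3.9]{P}, which is a local result,
\begin{equation}\label{war}
\psi'(\zeta)=\zeta^{\lambda-1}e^{L(\zeta)},
\end{equation}
where $L$ is continuous on a closed half-disk about $0$ and analytic inside. Let $\ell(x)$ be the arclength from $0$ to $\psi(x)$. For small real $x$,
\begin{equation}\label{tau}
|\ell'(x)|=|x|^{\lambda-1}e^{\Re L(x)},\qquad\Im L(x)=\tau_\pm(\ell(x))\quad(\pm x\geq0),
\end{equation}
where $\tau_\pm\in C^{s-1}$ are, up to additive constants, the tangent angles of the sides, and $\tau_+(0)=\tau_-(0)$.

We need to know how rough $\psi$ is at each scale $t\to0^+$. For non-integer $k>0$ and $b>0$, we say that a family $(g_t)$ belongs to $S(k,b)$ if, on every compact interval $J\not\ni0$ and for small $t$,
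$$g_t=u_t+v_t,\qquad\|u_t\|_{C^N(J)}=O(1)\text{ for every }N,\qquad\|v_t\|_{C^k(J)}=O(t^b).$$
This class is preserved by composition with a smooth function $\Theta$, since $\Theta(u+v)=\Theta(u)+\int_0^1\Theta'(u+yv)v\,dy$. The resulting bounds depend only on bounds for $\Theta$ and its derivatives within a fixed distance of the range.

\begin{lemma}\label{scale}
If the sides are $C^s$, with $s>1$ not an integer, then the family $\psi_t(x)=t^{-\lambda}\psi(tx)$ belongs to $S(s,\lambda(s-1))$.
\end{lemma}

\begin{proof}
Put $L_t(\zeta)=L(t\zeta)$ and $\ell_t(x)=t^{-\lambda}\ell(tx)$. We first show that
\begin{equation}\label{step}
\Im L_t\in S(k,b)\quad\Longrightarrow\quad\psi_t,\ \ell_t\in S(k+1,b).
\end{equation}
Given $J$, let $\varphi$ be a smooth cutoff equal to $1$ near $J$ and vanishing near $0$. By Privalov's theorem, the boundary values of $\frac1\pi\int\varphi(x)\Im L_t(x)(x-\zeta)^{-1}dx$ have a decomposition of type $S(k,b)$ on $J$. The difference between $L_t$ and this integral is uniformly bounded near $J$ and real on the axis there. By reflection it is bounded in every $C^N(J)$. Hence $L_t\in S(k,b)$, and \eqref{step} follows from \eqref{war} and \eqref{tau}.

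It remains to show that $\Im L_t=\tau(t^\lambda\ell_t)$ belongs to $S(s-1,\lambda(s-1))$, where $\tau=\tau_\pm$. We use induction on $\lfloor s\rfloor$. Write Taylor's formula as $\tau(y)=\tau(0)+yP(y)+\omega(y)$, with $P$ a polynomial and with $t^{-\lambda(s-1)}\omega(t^\lambda y)$ bounded in $C^{s-1}$ on compact sets. If $s<2$, then $P=0$ and the $\ell_t$ are uniformly Lipschitz on $J$, which gives the claim. If $s>2$, the induction hypothesis and \eqref{step} give $\ell_t\in S(s-1,\lambda(s-2))$. Then $t^\lambda\ell_tP(t^\lambda\ell_t)\in S(s-1,\lambda(s-1))$, and $\omega(t^\lambda\ell_t)$ is $O(t^{\lambda(s-1)})$ in $C^{s-1}(J)$.
\end{proof}

At a corner, \eqref{war} gives $\psi(\zeta)=A\zeta^\lambda(1+o(1))$ with $A\neq0$, and this leading term is already singular. At a cusp the first singular term lies deeper. The next lemma identifies it; for general expansions of this kind see Lehman \cite{Le} and Wigley \cite{W}.

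\begin{lemma}\label{cusp}
At a cusp with $C^s$ sides, $s>2p+1$, there are a polynomial $Q(\zeta)=O(\zeta^2)$ and a constant $A\neq0$ such that
$$\psi(\zeta)=Q(\zeta)+A\zeta^{2p}\log\zeta+O(|\zeta|^{2p+1/2}).$$
\end{lemma}

\begin{proof}
Say that a function has a \emph{$k$-expansion}, $k=1,2,\dots$, if near $0$ it is a polynomial plus $O(|\zeta|^{k-\epsilon})$ for every $\epsilon>0$. Suppose that $H$ is analytic in a half-disk, continuous on its closure, and that $g=\Im H$ is Lipschitz on the diameter and has a $k$-expansion there. Then $H$ has a $k$-expansion. Indeed, we may assume $g=O(|x|^{k-\epsilon})$, and $H$ differs from $\frac1\pi\int g(x)(x-\zeta)^{-1}dx$ by a function analytic at $0$. For $|x|>2|\zeta|$ we expand the kernel in powers of $\zeta$. For $|x|\leq2|\zeta|$ we subtract $g(\Re\zeta)$ and use $|g(x)-g(\Re\zeta)|\leq C\min(|x-\Re\zeta|,|\zeta|^{k-\epsilon})$, which loses only a logarithm.

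In particular $L$ has a $1$-expansion. If $L$ has a $k$-expansion, then $\ell(x)=\int_0^xye^{\Re L(y)}dy$ has a $(k+2)$-expansion starting with a positive multiple of $x^2$. By the definition of $p$, $\tau_+(y)-\tau_-(y)$ is a nonzero multiple of $y^{p-1}$ plus $O(y^p)$. Hence, with a real $A_0\neq0$,
$$\Im L(x)=\tau_-(\ell(x))+A_0\max(x,0)^{2p-2}+O(|x|^{2p-1-\epsilon}).$$
Put $H=L+\pi^{-1}A_0\zeta^{2p-2}\log\zeta$. Then $\Im H=\tau_-(\ell)+A_0x^{2p-2}+O(|x|^{2p-1-\epsilon})$. So $H$ has a $\min(k+2,2p-1)$-expansion, and $L$ has a $\min(k+2,2p-2)$-expansion. After finitely many steps $H$ has a $(2p-1)$-expansion. Substituting in $\psi'=\zeta e^L$ and integrating proves the lemma.
\end{proof}

Finally, fix a smooth even $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and put $\chi_0(x)=\chi(x)-\chi(2x)$. The Fourier transform of a compactly supported $C^s$ function decays like $|\xi|^{-s}$. Thus for $g_t\in S(s,b)$ and every $N$,
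\begin{equation}\label{piece}
\Bigl|\int e^{-inx}\chi_0(x/t)g_t(x/t)\,dx\Bigr|\leq C_N\,t\bigl((1+nt)^{-N}+t^b(nt)^{-s}\bigr).
\end{equation}
The Fourier transform of $(x+i0)^\mu$ \cite[Example 7.1.17]{H} gives, locally uniformly in $\Re\mu>-1$,
\begin{equation}\label{gamma}
\int e^{-ix}\chi(x/R)\,x^\mu\,dx=\frac{2\pi e^{i\pi\mu/2}}{\Gamma(-\mu)}+O(R^{-N}),\qquad R\to\infty.
\end{equation}

\section{Zero distribution: the smooth case}

\begin{theorem}\label{smooth}
Suppose that $K^o$ is connected and that $K$ has a vertex with $C^s$ sides, $s>s_0$. Then
$$\lim_{n\to\infty}\mu_n=\mu_K\quad\text{weak-*}.$$
More precisely, the number of zeros of $F_n$ in a compact subset of $K^o$ is $O(n^{1-\eta})$ for some $\eta>0$ if the vertex is a corner, and $O(\log n)$ if it is a cusp.
\end{theorem}

\begin{proof}
By \eqref{incl} and \eqref{nusigma} it suffices to prove the bounds on the number of zeros. We may assume that $s$ is not an integer. Let $f$ be a polynomial in $1/(z-a)$, with $a\in K^o$. Integration by parts, together with $(\Phi^n-F_n)f'=O(z^{-3})$, gives
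\begin{equation}\label{test}
I_n(f):=\int_{-\pi}^\pi e^{-inx}f(\psi(x))\,dx=\frac in\oint F_n(z)f'(z)\,dz,
\end{equation}
where the contour is any circle about $a$. We bound $I_n(f)$ from below for functions $f$ which are negligible on $\partial K$ away from the vertex.

\medskip\noindent
\emph{Case 1: a corner.} Choose $0<\beta<\alpha$ with $E(s,\beta)<0$, and an integer $M>\max(s,3/\beta)$. Let $T\asymp n^{-\beta/\lambda}$ be such that $nT$ is a power of $2$, and put $r=T^\lambda$. Let $a$ be the point of the interior bisector with $|a|=r$, and set
$$f(z)=(1-z/a)^{-M},\qquad g=f\circ\psi.$$
Note that $|z-a|\geq c(|z|+r)$ on $\overline\Omega$. Let $t$ run through the numbers $2^j/n$, and let $t_1$ be the largest of them below a small fixed $t_0$. For a fixed power of two $R$ and large $n$,
\begin{align*}
g={}&\chi(x/T)+(1-\chi(x/t_1))g+\chi(nx/R)(g-1)\\
&+\sum_{R/n<t\leq T}\chi_0(x/t)(g-1)+\sum_{T<t\leq t_1}\chi_0(x/t)g.
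\end{align*}
The first two terms contribute $O((nT)^{-N})+O(r^M)=o(n^{-3})$ to $I_n(f)$.

Put $m(t)=(t/T)^\lambda$ for $t\leq T$ and $m(t)=(T/t)^{\lambda M}$ for $t>T$. In these two ranges respectively, $f(t^\lambda y)-1$ and $f(t^\lambda y)$ are analytic and $O(m(t))$ for $y$ within a fixed distance of $\{\psi_t(x):1/2\leq|x|\leq2\}$. By Lemma \ref{scale} and \eqref{piece}, the two sums contribute at most
$$C\sum_{t>R/n}m(t)\Bigl(t\,(nt)^{-4}+n^{-s}t^{(\lambda-1)(s-1)}\Bigr)\leq\frac{C}{n^{1+\lambda}r}\Bigl(\frac1R+n^{E(s,\beta)}\Bigr),$$
with $C$ independent of $R$. Here the first part was summed using $m(t)\leq t^\lambda/r$, and the second part is dominated by the term $t=T$.

On the support of the remaining term, $g-1=(MA/a)x^\lambda(1+o(1))$. Its contribution is therefore
$$\frac{MA}{a\,n^{1+\lambda}}\Bigl(\int e^{-ix}\chi(x/R)x^\lambda\,dx+o(1)\Bigr).$$
Since $1<\lambda<2$, the limit in \eqref{gamma} is not zero. Fixing $R$ large, we obtain $|I_n(f)|\geq c\,n^{-1-\lambda}/r$ for all large $n$.

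Apply \eqref{test} on the circle $|z-a|=cr$ with $c$ small, where $|f'|\leq C/r$. We find a point $z_n$ of this circle with $|F_n(z_n)|\geq cn^{-\lambda}$. Fix $\beta<\beta'<\alpha$. The domain $K^o$ contains a small sector of opening $\beta'\pi$ about the bisector. Comparison with harmonic measure in this sector gives $G(z_n,y)\geq cr^{1/\beta'}$ for $y$ in a given compact subset of $K^o$. By \eqref{green} and \eqref{norm}, that set contains $O(n^{\beta/\beta'}\log n)$ zeros of $F_n$.

\medskip\noindent
\emph{Case 2: a cusp.} Fix a small $t_0$ and put $\eta=\min(1/4,s-2p-1)$. Let $U$ be a neighborhood of $\overline\Omega$. We claim that, for $f$ analytic and bounded in $U$,
\begin{equation}\label{local}
\int e^{-inx}\chi(x/t_0)f(\psi(x))\,dx=A'f'(0)\,n^{-2p-1}+O\bigl(\|f\|_U\,n^{-2p-1-\eta}\bigr),
\end{equation}
where $A'\neq0$ and the implied constant depends on $U$ but not on $f$.

Assume $\|f\|_U=1$, let $P$ be the Taylor polynomial of degree $2p$ of $f\circ Q$, and write
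$$f(\psi(x))=P(x)+Af'(0)x^{2p}\log x+g(x).$$
By \eqref{gamma} and its derivative in $\mu$ at $\mu=2p$, where $1/\Gamma(-\mu)$ has a simple zero, the first two terms give the main term of \eqref{local} up to $O(n^{-N})$. Lemma \ref{cusp} gives $g(x)=O(|x|^{2p+1/2})$. Lemma \ref{scale} gives $\psi(tx)=t^2\psi_t(x)\in S(s,2s)$, and hence $g(tx)\in S(s,2s)$. The smooth part $u_t$ of $g(tx)$ is therefore $O(t^{2p+1/2})$ in the uniform norm and bounded in every $C^N$. By the interpolation inequalities for derivatives it is $O(t^{2p+1/4})$ in every $C^N$. Arguing as for \eqref{piece} and summing over $t=2^{-j}t_0$, we see that $g$ contributes at most
$$C\sum_t\Bigl(t^{2p+5/4}(1+nt)^{-N}+t^{1+s}n^{-s}\Bigr)=O(n^{-2p-5/4}+n^{-s}).$$
(For the finitely many $t$ that are not small, we use only that $g$ is $C^s$ away from $0$.) This proves \eqref{local}.

Now cut a small Jordan domain $D\subset K^o$ off the tip of the cusp, and fix $a\in D$. Let $\varphi$ map the exterior of $D$ conformally onto the unit disk, with $\varphi(0)=1$. High powers of $(1+\varphi)/2$ peak at $0$, and by Mergelyan's theorem they are uniform limits on $\overline\C\setminus D$ of polynomials in $1/(z-a)$. So there is such a polynomial $f_0$ with
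$$f_0(0)=1,\qquad f_0'(0)\neq0,\qquad|f_0(\psi(x))|\leq\tfrac12\ \text{ for a.e. }t_0\leq|x|\leq\pi,$$
and with $|f_0|<2^{\eta/(2p+2)}$ on a neighborhood $U$ of $\overline\Omega$. Take $f=f_0^M$, where $M=\lceil(2p+2)\log_2n\rceil$. Then $\|f\|_U\leq2n^\eta$, and the part of $I_n(f)$ omitted from \eqref{local} is $O(n^{-2p-2})$. Hence
$$I_n(f)=\bigl(A'f_0'(0)M+O(1)\bigr)n^{-2p-1}.$$
On a fixed circle about $a$ in $K^o$ we have $|f'|\leq n^C$. By \eqref{test}, $|F_n|\geq n^{-C'}$ at some point of that circle, for all large $n$. Now \eqref{green} and \eqref{norm} give the bound $O(\log n)$.
\end{proof}

\section{Zero distribution: the rough case}

Fix a type $(\alpha,p)$ and a non-integer $s$ with $p<s<s_0$. In the closure of the polynomials in $C^s([0,1],\C)$, let $\XX$ be the set of $\gamma$ with $\gamma'\neq0$ which parametrize a positively oriented Jordan curve with a vertex of type $(\alpha,p)$ at $\gamma(0)=\gamma(1)$. Write $K_\gamma$ for the enclosed compact set.

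The type is a locally closed condition on the derivatives of order at most $p$ at the two endpoints. Subject to it, being a regular Jordan curve is an open condition. (Near a cusp the sides are graphs whose difference has a nonvanishing $p$-th derivative, while the lower derivatives vanish at the tip.) Hence $\XX$ is a Baire space. Polynomials are dense in it, since they can be chosen with the same endpoint derivatives as $\gamma$ up to order $p$.

\begin{theorem}\label{rough}
For every $\gamma\in\XX$ the convex set $\MM(K_\gamma)$ is infinite-dimensional. For all $\gamma$ in a dense $G_\delta$ subset of $\XX$,
$$\LL(K_\gamma)=\MM(K_\gamma).$$
\end{theorem}

The theorem rests on the following perturbation result.

\begin{proposition}\label{perturb}
Let $\gamma\in\XX$ be a polynomial and $K=K_\gamma$. Let $\sigma=\sum_{j=1}^m\sigma_j\delta_{a_j}$ be a positive measure in $K^o$ with $\hat\sigma\leq(1-2\epsilon)\mu_K$, where $0<\epsilon<1/2$. Then there are $\gamma_n\to\gamma$ in $\XX$ such that the zero counting measure of the $n$-th Faber polynomial of $K_{\gamma_n}$ tends to $\nu_\sigma$.
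\end{proposition}

We normalize $K$ as in Section 2. Fix a non-integer $s'\in(s,s_0)$, and then $\beta\in(\alpha,1/p)$ with $E(s',\beta)>0$. Put
$$r=n^{-\beta},\qquad T=r^{1/\lambda},\qquad\delta=\frac{\log n}{n^\kappa r},\qquad V(w)=\Bigl(\frac{w-1}{w-1+T}\Bigr)^q.$$
Since $nT$ is a positive power of $n$, we can fix the integer $q>2s'$ so that $n(nT)^{-q}\to0$.

The sides are now analytic. By Lehman's theorem \cite{Le}, $\psi$ continues near $0$ to every sector of the logarithmic surface, where it has an asymptotic expansion in the functions $\zeta^{j+k\lambda}(\log\zeta)^l$ with coefficients independent of the sector. By reflection, $\Psi$ also continues across $\T\setminus\{1\}$. So for small $c_0>0$, $\Psi$ is continuous on
$$\Sigma=\{e^{y+i\theta}:\ |\theta|\leq\pi,\ y\geq-c_0|\theta|\}$$
and analytic there except at $1$. Let $Q_1=0$ for a corner and $Q_1(e^{-i\zeta})=Q(\zeta)$ for a cusp. By \eqref{war} and Lemma \ref{cusp}, as $w\to1$ in $\Sigma$,
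\begin{equation}\label{lehman}
\Psi'(w)\sim A_1(w-1)^{\lambda-1},\qquad|\Psi'(w)-Q_1'(w)|\leq C|w-1|^{\kappa-1}\log\frac1{|w-1|},
\end{equation}
with $A_1\neq0$. On $\Sigma$, and also for $|w|\geq1-2/n$ when $n$ is large,
\begin{equation}\label{V}
|V(w)|\leq C\min(1,|w-1|/T)^q.
\end{equation}

\begin{lemma}\label{pot}
Let $g=\sum\sigma_jG(\cdot,a_j)$ in $K^o$ and $g=0$ elsewhere. Then $g(z)\leq C|z|^{1/\beta}$ near $0$, and $g$ is Lipschitz near $\partial K$. If $c_0$ is small enough, then
$$g(\Psi(w))\leq(1-\epsilon)\log(1/|w|),\qquad w\in\partial\Sigma.$$
\end{lemma}

\begin{proof}
Near $0$ the set $K$ lies in a sector of opening less than $\beta\pi$, so the first bound follows from the maximum principle. At distance $|z|$ from $0$ the sides are at least $c|z|^p$ apart. By reflection in at most one side, $g|_K$ extends harmonically to a disk of radius $c|z|^p$ about any $z\in K\setminus\{0\}$ near $0$. Thus $|\nabla g|\leq C|z|^{1/\beta-p}\leq C$, and $g$ is Lipschitz near $\partial K$.

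Since $\Psi'(w)\to0$ as $w\to1$, the last inequality holds near $w=1$ throughout $\Sigma\cap\{|w|\leq1\}$. On the rest of $\T$ the inner normal derivative of $g\circ\Psi$ equals $d\hat\sigma/d\mu_K\leq1-2\epsilon$, so it suffices to decrease $c_0$.
\end{proof}

Fix one more point $a_0\in K^o$, distinct from the $a_j$. Let $b_j$ map $K^o$ conformally onto the unit disk with $b_j(a_j)=0$, and put $B=\prod_{j=1}^mb_j^{\lfloor n\sigma_j\rfloor}$.

\begin{lemma}\label{interp}
For large $n$ there is $h(w)=\sum_{|k|<n}h_kw^k$ with $\|h\|_\T\leq C\delta$ such that the polynomial part $P_n$ of $\Phi^n+(Vh)\circ\Phi$ agrees with $n^{-\kappa}B$ at the zeros of $b_0B$, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $\RR$ be the space of rational functions $f$ which vanish at infinity, have all their poles in $K^o$, and are such that $fb_0B$ is analytic in $K^o$. Put $\|f\|=\int_{\partial K}|f|\,|dz|$ and
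$$W_f=V\cdot(f\circ\Psi)\,\Psi'=\sum_{k\geq0}u_kw^{-k-1},\qquad\Lambda(f)=\oint_{\partial K}(n^{-\kappa}B-\Phi^n)f\,dz.$$
The interpolation conditions say that $\oint_{\partial K}(P_n-n^{-\kappa}B)f\,dz=0$ for all $f\in\RR$. In this integral $P_n$ may be replaced by $\Phi^n+(Vh)\circ\Phi$. So we must solve
\begin{equation}\label{dual}
\oint_\T h\,W_f\,dw=\Lambda(f),\qquad f\in\RR.
\end{equation}

\emph{Step 1: pointwise bounds.} Cauchy's formula for $f$ in $\Omega$ and for $fb_0B$ in $K^o$ gives $|f(z)|\leq C\|f\|e^{ng(z)}/\dist(z,\partial K)$ near $\partial K$. The mean of $\dist(\cdot,\partial K)^{-1/2}$ over a disk of small radius $\varrho$ is $O(\varrho^{-1/2})$. We apply the sub-mean value inequality to $|f|^{1/2}$, with $\varrho=r$ and with $\varrho=1/n$. By Lemma \ref{pot} this gives
\begin{align}
|f(z)|&\leq C\|f\|/r,&&|z|\leq r,\label{near}\\
|f(\Psi(w))|&\leq Cn\|f\|\,|w|^{-(1-\epsilon)n},&&w\in\partial\Sigma.\label{far}
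\end{align}
We take $c_0$ so small that $\Psi(\Sigma)$ contains no $a_j$; integrals over $\T$ can then be moved to $\partial\Sigma$. On $\partial\Sigma$ write $y=|w-1|$, so that $|w|\leq e^{-cy}$. Let $J_0$ be the part of $\partial\Sigma$ where $y\leq c_1T$. Here $c_1$ is so small that $|\Psi|\leq r/2$ on $J_0$ and $|Q_1|\leq r/2$ for $|w-1|\leq c_1T$.

\emph{Step 2: $|\Lambda(f)|\leq C\delta\|f\|$.} The term containing $B$ is at most $n^{-\kappa}\|f\|$. The other is, up to sign, $\oint_{\partial\Sigma}w^nf(\Psi)\Psi'\,dw$. By \eqref{far}, the part outside $J_0$ is $O(n\|f\|e^{-cnT})$. On $J_0$, \eqref{near}, its consequence $|f'|\leq C\|f\|/r^2$ for $|z|\leq r/2$, and \eqref{lehman} give
$$|f(\Psi)\Psi'-f(Q_1)Q_1'|\leq C\|f\|\,r^{-1}y^{\kappa-1}\log(1/y).$$
Integrated against $|w|^n\leq e^{-cny}$, this is $O(\delta\|f\|)$. Finally $w^nf(Q_1)Q_1'$ is analytic for $|w-1|\leq c_1T$. Its integral over $J_0$ equals its integral over the chord joining the ends of $J_0$, on which $|w|^n\leq e^{-cnT}$, so it is negligible.

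\emph{Step 3: $\|W_f\|_{L^1(\T)}\geq c\|f\|$.} By \eqref{near}, for a small constant $c_2$ the set $|z|\leq c_2r$ carries at most half of $\|f\|$. On the rest of $\partial K$ we have $|\Phi-1|\geq cT$, and hence $|V\circ\Phi|\geq c$.

\emph{Step 4: the high coefficients of $W_f$ are negligible.} Let $n_1=\lceil(1-\epsilon/2)n\rceil$ and $k\geq n_1$, so that $k-(1-\epsilon)n\geq\epsilon k/2$. In $2\pi iu_k=\oint_{\partial\Sigma}w^kW_f\,dw$ we use \eqref{far} off $J_0$. On $J_0$ we use $|W_f|\leq C\|f\|(y/T)^q/y$, which follows from \eqref{lehman}, \eqref{V} and \eqref{near}. We obtain
$$|u_k|\leq C\|f\|\bigl((kT)^{-q}+ne^{-ckT}\bigr),\qquad\sum_{k\geq n_1}|u_k|=o(1)\|f\|.$$

\emph{Step 5: duality.} Let $\omega_k=1$ for $|k|\leq n_1$ and $\omega_k=0$ for $|k|\geq n$, with $\omega_k$ linear in between. By Steps 3 and 4, $\widetilde W_f=\sum\omega_ku_kw^{-k-1}$ has $L^1$ norm at least $c\|f\|$. By Step 2 and the Hahn--Banach theorem there is $H\in L^\infty(\T)$, with norm at most $C\delta$, such that $\oint H\widetilde W_f\,dw=\Lambda(f)$ on $\RR$. If $H_k$ are the Fourier coefficients of $H$, then $h=\sum\omega_kH_kw^k$ solves \eqref{dual}. It is a de la Vall\'ee Poussin mean of $H$, so $\|h\|_\T\leq\frac{n+n_1}{n-n_1}\|H\|_\infty\leq C\delta$.
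\end{proof}

\begin{proof}[Proof of Proposition \ref{perturb}]
We first locate the zeros of $P_n$. Its leading term is $c_K^{-n}z^n$, and $\|P_n\|_K=O(n)$ as in \eqref{norm}. So all its limit zero distributions lie in $\MM(K)$. It vanishes to order at least $\lfloor n\sigma_j\rfloor$ at $a_j$, $j\geq1$, and
$$\log|P_n(a_0)|=-\kappa\log n-\sum_{j=1}^m\lfloor n\sigma_j\rfloor G(a_0,a_j).$$
By \eqref{green} at $a_0$, it has only $O(\log n)$ further zeros in each compact subset of $K^o$. By \eqref{nusigma}, its counting measures tend to $\nu_\sigma$.

Next we construct a curve whose $n$-th Faber polynomial is $P_n$. For $|w|\geq1-2/n$ put
$$X(w)=w\bigl(1+w^{-n}V(w)h(w)\bigr)^{1/n}.$$
There $|w^{1-n}h|\leq C\delta$, since $w^{1-n}h$ is a polynomial in $1/w$ of degree less than $2n$. Hence $|X(w)-w|\leq C\delta|V(w)|/n$. By Rouch\'e's theorem, for $|w|\geq1-1/n$ the equation $X(\xi)=w$ has exactly one solution $\xi(w)$ with $|\xi-w|<1/n$, and it depends analytically on $w$. By \eqref{V}, $|\xi-w|=o(1)|\xi-1|$. Thus $|\xi-1|\asymp|w-1|$, and
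\begin{equation}\label{xi}
|\xi(w)-w|\leq\frac{C\delta}n\min(1,|w-1|/T)^q=o(1)|w-1|.
\end{equation}
In particular $\xi$ maps $\{|w|\geq1\}$ into $\Sigma$. Define $\Psi_n=\Psi\circ\xi$ and $\gamma_n=\Psi_n\circ\Phi\circ\gamma$.

We estimate $D=\gamma_n-\gamma$ for $0<x\leq2/3$; the other end is symmetric. By \eqref{lehman} and Koebe's theorem, $\Phi\circ\gamma$ extends analytically to a disk of radius $cx$ about $x$, where $|\Phi\circ\gamma-1|\asymp x^{1/\lambda}$ and $|(\Phi\circ\gamma)'|\leq Cx^{1/\lambda-1}$. Take $c$ small and let
$$\varrho(x)=c\min(x,\,x^{1-1/\lambda}/n).$$
On the disk of radius $\varrho(x)$ about $x$ we have $|\Phi\circ\gamma|>1-1/n$. So $D$ is analytic there, and by \eqref{lehman} and \eqref{xi}
$$|D|\leq C\delta\,\frac{x^{1-1/\lambda}}n\min(1,x/r)^{q/\lambda}.$$
Since $q>2s'$, the ratio of this bound to $\varrho(x)^{s'}$ increases for $x\leq r$ and decreases for $x\geq r$. Its maximum is comparable to
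$$\varepsilon_n=\delta\,(nr^{1/\lambda-1})^{s'-1}=n^{-E(s',\beta)}\log n\longrightarrow0.$$
Cauchy's estimates give $|D^{(j)}(x)|\leq C_j\varepsilon_n\varrho(x)^{s'-j}$. Let $k=\lfloor s'\rfloor$ and $x<x'$. If $x'-x<\varrho(x)$ we use this with $j=k+1$. Otherwise we use it with $j=k$, noting that $\varrho$ is increasing and uniformly Lipschitz. In both cases $|D^{(k)}(x')-D^{(k)}(x)|\leq C\varepsilon_n(x'-x)^{s'-k}$.

Thus $\|D\|_{C^{s'}}\to0$, and the derivatives of $D$ up to order $k\geq p$ vanish at the endpoints. As $s'>s$, $D$ lies in the $C^s$ closure of the polynomials. Hence $\gamma_n\in\XX$ for large $n$, and $\gamma_n\to\gamma$. By the argument principle $\Psi_n$ is the exterior conformal map of $K_{\gamma_n}$. Near infinity its inverse is $X\circ\Phi$, whose $n$-th power is $\Phi^n+(Vh)\circ\Phi$. So the $n$-th Faber polynomial of $K_{\gamma_n}$ is $P_n$.
\end{proof}

The remaining step is a category argument of the kind familiar from universal Taylor series \cite{N}.

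\begin{proof}[Proof of Theorem \ref{rough}]
Let $\gamma\in\XX$ and $K=K_\gamma$. By \eqref{war} and Kellogg's theorem, the arclength density of $\mu_K$ is bounded below. The density of harmonic measure from a point of $K^o$ is bounded above. Indeed, near the vertex $K^o$ lies in a domain with $C^s$ boundary containing any one of the two sides, and we may compare Green functions. So for every finitely supported $\sigma\geq0$ in $K^o$, a small multiple of $\sigma$ is admissible in \eqref{nusigma}. This proves the first assertion.

The measures $\nu_\sigma$, with $\sigma$ as in Proposition \ref{perturb} and $\epsilon$ arbitrary, are dense in $\MM(K)$. To see this, restrict the interior part of a given measure to a large compact set, multiply it by $1-3\epsilon$, and discretize using Harnack's inequality.

Metrize the weak-* topology on the probability measures on $\overline\C$. Let $\mathcal B$ run through the closed balls with rational radii and centers in a countable dense set, and let $\mathcal B'$ be the concentric open ball of twice the radius. Consider
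$$Z(\mathcal B,N)=\{\gamma\in\XX:\ \MM(K_\gamma)\cap\mathcal B\neq\emptyset,\ \ \mu_n\notin\mathcal B'\text{ for all }n\geq N\}.$$
By Carath\'eodory's kernel theorem the Laurent coefficients of $\Psi$ depend continuously on $\gamma$. Hence so do each $F_n$ and each moment of $\mu_K$. As $\mathcal B$ is compact, $Z(\mathcal B,N)$ is closed. By Proposition \ref{perturb} and the density just proved, no polynomial is an interior point of it, so it is nowhere dense. For $\gamma$ outside these countably many sets, $\MM(K_\gamma)\subset\LL(K_\gamma)$. The reverse inclusion is \eqref{incl}.
\end{proof}

\begin{remark}
If $0<\alpha<1-1/\sqrt3$, then $s_0>2$. For $2<s<s_0$ the curves with positive curvature form a nonempty open subset of $\XX$. So the conclusion of Theorem \ref{rough} holds even for some convex sets with a corner.
\end{remark}

\section{Joukowski airfoils}\label{air}

Let $J(\zeta)=(\zeta+1/\zeta)/2$ and $\Re a>1$. The function $\Psi_0(w)=J(aw+1-a)$ is an exterior map of a Joukowski airfoil $K_0$. Its leading coefficient need not be positive, but this only multiplies $F_n$ by a constant. The sides of the cusp behave like $y=\pm x^{3/2}$, so it is not a vertex in the sense of Definition \ref{vertex}, and $\Psi_0$ is analytic across $\T$. For $K_0$ the sequence $\{\mu_n\}$ converges \cite{LW}. We show that this fails for most nearby curves of the same kind.

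Fix $z_0\in K_0^o$. Choose $0<\rho<1$ so that $\Psi_0$ is analytic and omits $z_0$ for $\rho\leq|w|<\infty$, and $\Psi_0'\neq0$ on $|w|=\rho$. Put $v(w)=(1-1/w)^4$ and consider
$$\Psi=\Psi_0+v\phi,\qquad\phi(w)=\sum_{k\geq0}\phi_kw^{-k},\qquad\|\phi\|=\sum_{k\geq0}(k+1)^2|\phi_k|\rho^{-k}.$$

\begin{theorem}\label{airfoil}
There is $\eta>0$ such that, for $\|\phi\|<\eta$, $\Psi$ is an exterior conformal map of a Jordan curve which is analytic except for one outward cusp. For all $\phi$ in a dense $G_\delta$ subset of this ball, the sequence $\{\mu_n\}$ has no weak-* limit.
\end{theorem}

\begin{proof}
For $w,w'\in\T$ put $\zeta=aw+1-a$ and $\zeta'=aw'+1-a$. The points $\zeta$ and $1/\zeta'$ lie on two distinct circles tangent at $1$, so
$$\Bigl|\frac{\Psi_0(w)-\Psi_0(w')}{w-w'}\Bigr|=\frac{|a|}{2|\zeta|}\Bigl|\zeta-\frac1{\zeta'}\Bigr|\geq c\,(|w-1|^2+|w'-1|^2).$$
The same quotient for $v\phi$ is at most $C\|\phi\|(|w-1|^2+|w'-1|^2)$. Thus for small $\eta$, $\Psi(\T)$ is a positively oriented Jordan curve and $\Psi'\neq0$ on $\T\setminus\{1\}$. Also $\Psi$ and $\Psi_0$ agree to third order at $1$. The first assertion follows from the argument principle.

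Let $\Delta_1\Subset\Delta_2\Subset\Delta_3$ be small open disks about $z_0$, and $g=1/(\Psi-z_0)$. For small $\eta$ the following hold uniformly in $\phi$: for $|w|\geq\rho$, $\Psi$ stays away from $\overline{\Delta_3}$ and $g',g''$ are bounded, and $|g'|\geq c$ on $|w|=\rho$. We shall find $A\geq1$, independent of $\phi$, such that for every $N$ each of the conditions
\begin{itemize}
\item[(a)] $|F_n(z_0)|>\rho^nn^{-3}$ for some $n\geq N$;
\item[(b)] $F_n$ has at least $\lfloor n/(6A)\rfloor$ zeros in $\Delta_1$ for some $n\geq N$
\end{itemize}
holds on an open dense set of $\phi$. This suffices. Indeed, \eqref{gen} gives $|F_n|\leq C\rho^n$ on $\Delta_3$, so by Jensen's formula (a) leaves only $O(\log n)$ zeros in $\Delta_2$. If (a) and (b) both hold for every $N$, then $\{\mu_n\}$ cannot converge.

Both conditions are open. To prove density, we may start from a polynomial $\phi$ in $1/w$. Let $h=\sum_{1\leq k\leq n/3}h_kw^k$. Since $(w^{-n}h/(\Psi-z))^2=O(w^{-4n/3})$, formula \eqref{gen} shows that replacing $\phi$ by $\phi+w^{-n}h$ replaces $F_n(z)$ exactly by
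\begin{equation}\label{affine}
F_n(z)-n\,[w^0]\frac{v(w)h(w)}{\Psi(w)-z}.
\end{equation}
The choices $h=\pm\rho^nn^{-3}w$ change $\phi$ by $O(1/n)$ in norm and change $F_n$ by $\mp2\rho^n/(an^2)$. For large $n$ one of them gives (a).

For (b), let $P$ be a polynomial of degree at most $m$ with $P(0)=0$, and let $\|P\|=\sup_{|w|\geq\rho}|P(g(w))|$. We claim that there is $A\geq1$, independent of $\phi$, such that for some $\tau=\tau(\phi)>0$,
\begin{equation}\label{BW}
|P(g(w))|\leq e^{Am\tau}\|P\|,\qquad|w|=\rho e^{-\tau}.
\end{equation}
Let $|w|=\rho$, and let $D_\varepsilon$ be the disk of radius $\varepsilon$ externally tangent to that circle at $w$. Each $\xi\in\partial D_\varepsilon$ is at distance at least $|\xi-w|^2/(4\varepsilon)$ from $D_{\varepsilon/2}$. By Rouch\'e's theorem, for a small fixed $\varepsilon$ the set $g(D_\varepsilon)$ contains the image of $D_{\varepsilon/2}$ under the linearization of $g$ at $w$. This is a disk of radius at least $c$ with $g(w)$ on its boundary. Hence $|P(y)|\leq(1+|y-g(w)|/c)^m\|P\|$ for all $y$. As $\phi$ is a polynomial in $1/w$, $g$ is analytic across $|w|=\rho$, and $|g(we^{-\tau})-g(w)|\leq2\tau\max_{|\xi|=\rho}|g'(\xi)|$ for small $\tau$. This proves \eqref{BW}.

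Take $m=\lfloor n/(6A)\rfloor$ and put $u_k=[w^{-k}]\,vP(g)$. By \eqref{BW}, $\sum_{k>n/3}|u_k|\rho^{-k}\leq Ce^{-n\tau/6}\|P\|$. Since $v$ has no zero on $|w|=\rho$, the sum over all $k\geq1$ is at least $c\|P\|$. So for large $n$, using \eqref{BW} once more,
$$\sum_{1\leq k\leq n/3}|u_k|\rho^{-k}\geq c\|P\|,\qquad\bigl|[w^{-n}]\,w\Psi'P(g)\bigr|\leq C\rho^ne^{-5n\tau/6}\|P\|.$$
The Hahn--Banach theorem gives numbers $h_k$ with $|h_k|\leq C\rho^{n-k}e^{-5n\tau/6}$ such that
$$n\sum_{1\leq k\leq n/3}h_ku_k=[w^{-n}]\,w\Psi'P(g)\qquad\text{for all such }P.$$
For $P(y)=y,\dots,y^m$, these equations say that the polynomial \eqref{affine} vanishes to order $m$ at $z_0$. Since $\|w^{-n}h\|\leq Cn^3e^{-5n\tau/6}\to0$, condition (b) is dense.
\end{proof}

\end{document}
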